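\documentclass[reqno,12pt]{amsart}
\usepackage{mathtools,amssymb,enumerate,mathrsfs}
\calclayout
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\kb}{\mathbf k}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The sharp distance for magnetic tunneling]{The sharp distance for tunneling between radial wells in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{81U26, 81Q20}
\keywords{Schr\"odinger operator, tunneling, magnetic field, eigenvalue crossing}

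\begin{document}
\begin{abstract}
Consider two radial potential wells of radius $a$ at distance $L>2a$ in a constant magnetic field. The semi-classical splitting of the two lowest eigenvalues is known to be governed by the hopping coefficient when $L>(2+\sqrt3)a$, and it was asked whether this persists for all $L>2a$. We prove that it does for $L\geq2\sqrt2\,a$, and that the constant $2\sqrt2$ is optimal. Moreover, for every well and every field, the splitting is exponentially larger than the hopping coefficient when $L$ is close to $2a$. Finally, for an interval of distances and generic radial wells in a strong field, the two lowest eigenvalues cross infinitely many times.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Tunneling and the hopping coefficient}
For $h,b>0$ and $\Ab=\frac12(-x_2,x_1)$, we study the operator
\[
\mathcal L_{h,b}=(-\ii h\nabla-b\Ab)^2+v_0(|x|)+v_0(|x-z_2|),\qquad z_2=(L,0),\quad L>2a,
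\]
in $L^2(\R^2)$. The profile $v_0$ is called \emph{admissible} if $v_0(|x|)$ is smooth on $\R^2$, $v_0<0$ on $[0,a)$, $v_0=0$ on $[a,\infty)$, and the minimum $v_0^{\min}$ is attained only at $0$, with $v_0''(0)>0$.

The unitary involution $\cR u(x)=\ee^{\ii bLx_2/2h}u(z_2-x)$ commutes with $\mathcal L_{h,b}$. Let $\lambda_\pm$ be the bottom of the spectrum on $\ker(\cR\mp1)$ and put
\[
\Delta(h)=\lambda_--\lambda_+ .
\]
For small $h$, $|\Delta(h)|=\lambda_2(\mathcal L_{h,b})-\lambda_1(\mathcal L_{h,b})$. If $\phi$ is the positive normalized ground state of the single well, the \emph{hopping coefficient} is $\mathfrak c_h=\langle v_0(|\cdot|)\cR\phi,\phi\rangle<0$. Set
\[
d(r)=\int_0^r\!\sqrt{\tfrac{b^2\rho^2}4+v_0(\rho)-v_0^{\min}}\dd\rho,\qquad
\tilde d(r)=\int_0^r\!\sqrt{\tfrac{b^2\rho^2}4-v_0^{\min}}\dd\rho .
\]
For every $L>2a$ there is $C_*>0$ such that
\begin{equation}\label{eq:hop}
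|\mathfrak c_h|\underset{h\searrow0}{\sim}C_*h^{1/2}\ee^{-\mathscr E_{b,L}/h},\qquad
\mathscr E_{b,L}=2d(a)+\tilde d(L)-2\tilde d(a).
\end{equation}
The exponent was found by Helffer and Kachmar \cite{HK}, and this form with the prefactor by Morin \cite[Sec.~4]{Mo}.

Fefferman, Shapiro and Weinstein \cite{FSW} proved that $|\Delta|\sim2|\mathfrak c_h|$, and hence
\begin{equation}\label{eq:rate}
h\ln\bigl(\lambda_2(\mathcal L_{h,b})-\lambda_1(\mathcal L_{h,b})\bigr)\underset{h\searrow0}{\longrightarrow}-\mathscr E_{b,L},
\end{equation}
when $L>4(a+b^{-1}|v_0^{\min}|^{1/2})$. Helffer, Kachmar and Sundqvist \cite[Thm.~1.2]{HKS} reduced this condition to $L>4a$, and asked whether \eqref{eq:rate} holds for $2a<L<4a$ \cite[Rem.~1.3]{HKS}. The best uniform condition we know of is Morin's, $L>(2+\sqrt3)a$ \cite[Thm.~1]{Mo}. We answer the question.

\subsection{Main results}
The strength of the field enters through
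\[
\kappa=|v_0^{\min}|^{1/2}/(ab).
\]

\subsubsection{The optimal distance}
\begin{theorem}\label{thm:A}
Let $v_0$ be admissible, $b>0$ and $L\geq2\sqrt2\,a$. There is $c>0$ such that
\[
\Delta(h)=2|\mathfrak c_h|\bigl(1+\cO(\ee^{-c/h})\bigr).
\]
In particular \eqref{eq:rate} holds, and the splitting is asymptotic to $2C_*h^{1/2}\ee^{-\mathscr E_{b,L}/h}$.
\end{theorem}

The constant $2\sqrt2$ cannot be lowered, for any admissible profile.

\begin{theorem}\label{thm:B}
Let $\frac{3\sqrt3}2a<L<2\sqrt2\,a$, and let $\nu\in(\frac32,2)$ solve $a^2\nu^3=L^2(\nu-1)$. For every $\eta>0$ there is $\kappa_0>0$ such that, if $v_0$ is admissible and $\kappa<\kappa_0$, then for small $h$ we have $\Delta(h)>0$ and
\[
\Bigl|\frac{2h}{ba^2}\ln\frac{\Delta(h)}{|\mathfrak c_h|}-(\nu-1)(2-\nu)\Bigr|\leq\eta .
\]
In particular \eqref{eq:rate} is false for all large $b$.
\end{theorem}

\subsubsection{Nearly touching wells}
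The failure is not confined to strong fields.

\begin{theorem}\label{thm:C}
Let $v_0$ be admissible and $b,\eta>0$. If $L-2a>0$ is small enough, then for small $h$ we have $\Delta(h)>0$ and $|h\ln\Delta(h)+2d(a)|\leq\eta$.
\end{theorem}

Since $\tilde d(2a)>2\tilde d(a)$, there is thus no pair $(v_0,b)$ for which \eqref{eq:rate} holds for all $L>2a$.

\subsubsection{Eigenvalue crossings for two radial wells}
We give the admissible profiles the $C^\infty$ topology. They form a $G_\delta$ subset of a Fr\'echet space, hence a Baire space.

\begin{theorem}\label{thm:D}
There is $L_1\in(2,\frac{3\sqrt3}2)$ such that for $L_1a<L<\frac{3\sqrt3}2a$ there is $\kappa_0>0$ with the following property. For each $b>0$, and for $v_0$ in a dense $G_\delta$ subset of the admissible profiles with $\kappa<\kappa_0$, the function $\Delta(h)$ changes sign infinitely many times as $h\searrow0$.
\end{theorem}

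For these wells the lowest eigenvalues have a braid structure in the sense of \cite[Def.~1.1]{HKS}, and the left side of \eqref{eq:rate} has no finite limit.

\begin{remark}~
\begin{enumerate}[i)]
\item Exact degeneracy of a magnetic double well was obtained in \cite{FSWa} for $h$-dependent potentials, and in \cite{BFG} for a fixed one. Those wells are not radial, and the hopping coefficient has zeros too. In Theorem~\ref{thm:D} it has none for small $h$. As in \cite{HS} and \cite{BFG}, the oscillation comes from two complex conjugate contributions.
\item We do not determine the set of distances for which \eqref{eq:rate} holds at a given $\kappa$. Nor do we produce a counterexample at every distance in $(2a,2\sqrt2\,a)$, or prove Theorem~\ref{thm:D} for every profile.
\end{enumerate}
\end{remark}

\subsection{Organization}
In Section~\ref{sec:red} we write $\Delta$ as a sum over paths that cross the gap between the wells an odd number of times. The hopping coefficient is the first term. The errors in \cite{HKS,Mo} are of second order, and the even orders drop out of this sum. Section~\ref{sec:far} bounds the other terms and proves Theorem~\ref{thm:A}. Section~\ref{sec:near} proves Theorem~\ref{thm:C} using long paths with positive weights. Section~\ref{sec:strong} evaluates the third term and proves Theorems~\ref{thm:B} and~\ref{thm:D}.

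Several tools are borrowed. The expansion in angular momenta is the multiple scattering method of \cite{Kor,KR}. A reduction by parity is used in \cite{BFG}, complex rotations in \cite{Na}, and analytic continuation of the Landau kernel in \cite{FKSW}. Physicists have long known that scattering under the barrier can enhance magnetic tunneling \cite{KS}.

\section{Reduction to a multiple scattering series}\label{sec:red}

\subsection{Preliminaries}
Rescaling replaces $(h,L,v_0)$ by $(h/a^2b,\,L/a,\,(ab)^{-2}v_0(a\,\cdot))$, so from now on $a=b=1$. We identify $\R^2$ with $\C$, denote the unit disc by $D$, and put
\[
N=\frac1{2h},\quad W(x)=-v_0(|x|),\quad H_0=(-\ii h\nabla-\Ab)^2,\quad H_1=H_0-W .
\]
Thus $0\leq W\leq\kappa^2$ and $\mathcal L_{h,1}=H_1-\cR W\cR$. Positive constants $c,C$ may change from line to line, and $N$ is always large.

We also allow profiles \emph{of finite order}. For these, smoothness at $r=1$ is replaced by Lipschitz continuity and $W\sim w_0(1-r^2)^k$ as $r\nearrow1$, with $w_0>0$ and an integer $k\geq1$.

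By \cite[Thm.~1.1, Prop.~2.1]{HK}, the lowest eigenvalue $e_h=-\kappa^2+\cO(h)$ of $H_1$ is simple, it is separated from the rest of the spectrum by at least $c_0h$, and $\phi$ is radial and positive. This extends to profiles of finite order: squeeze them between smooth potentials that agree near $0$, and use the min-max principle, also on radial functions.

For $\Re E<0$ put $\alpha=\frac12-NE$ and
\[
U_m(\zeta)=\int_0^\infty\ee^{-\zeta t}t^{\alpha-1}(1+t)^{m-\alpha}\dd t .
\]
This is $\Gamma(\alpha)$ times Tricomi's function $U(\alpha,m+1,\zeta)$, and it extends to $\zeta\in\C\setminus(-\infty,0]$ \cite[Ch.~13]{DLMF}. By Mehler's formula (see \cite[Sec.~2.1]{FKSW}), $(H_0-E)^{-1}$ has the kernel $\frac{N^2}\pi\ee^{N(x\bar y-|x|^2/2-|y|^2/2)}U_0(N|x-y|^2)$. Hence $\mathsf G(E)=1_D(H_0-E)^{-1}\cR1_D$ has the kernel
\begin{equation}\label{eq:K}
K(x,y)=\tfrac{N^2}\pi\,\ee^{-\frac N2(L^2+|x|^2+|y|^2)}\ee^{N(Lx+L\bar y-x\bar y)}\,U_0\bigl(N(L-x-y)(L-\bar x-\bar y)\bigr).
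\end{equation}
We will often use the identity
\begin{equation}\label{eq:sq}
2\Re(Lx+Lw-xw)=L^2+|x|^2+|w|^2-|L-x-\bar w|^2 .
\end{equation}
It shows that $\|\mathsf G(E)\|=\cO(\ee^{-cN})$ for complex $E$ with $|E-e_h|\leq c_0h/2$.

\subsection{The series}
Let $\Pi$ be the projection on $\phi$. For $|E-e_h|\leq c_0h/2$ define
\begin{gather*}
\mathsf T(E)=W+W(H_1-E)^{-1}(1-\Pi)W=\cO(N),\\
\Theta_n(E)=\langle(\mathsf{GT})^{n-1}\mathsf GW\phi,W\phi\rangle .
\end{gather*}
Since $\phi=(H_0-e_h)^{-1}W\phi$, we have $\Theta_1(e_h)=-\mathfrak c_h$.

\begin{proposition}\label{prop:series}
For small $h$, $\lambda_\pm=e_h+\cO(\ee^{-cN})$ are the two lowest eigenvalues of $\mathcal L_{h,1}$, and
\begin{equation}\label{eq:series}
\Delta=2\bigl(1+\cO(\ee^{-cN})\bigr)\sum_{n\ \mathrm{odd}}\Theta_n(\lambda_+).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Take a smooth real function $\chi_1$ of $x_1$, equal to $1$ on $D$, with $\chi_1(x)^2+\chi_1(L-x)^2=1$. If $\cR u=\pm u$, then $\|u\|^2=2\|\chi_1u\|^2$, and the IMS formula gives
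\[
\langle\mathcal L_{h,1}u,u\rangle=2\langle H_1\chi_1u,\chi_1u\rangle+\cO(h^2)\|u\|^2 .
\]
So each sector has at most one eigenvalue below $e_h+c_0h/2$. As $1_D\cR\phi=\mathsf G(e_h)W\phi$ is exponentially small, the quasi-modes $\phi\pm\cR\phi$ give the first assertion.

\textbf{Step 2.} Let $\psi$ be an eigenfunction for $E=\lambda_\pm$ with $\cR\psi=\pm\psi$. Put $\chi=\pm(H_0-E)^{-1}\cR W\psi$ and $A=\langle\psi-\chi,\phi\rangle$. Then $(H_1-E)(\psi-\chi)=W\chi$, whence
\[
(e_h-E)A=\langle\chi,W\phi\rangle,\qquad W\psi=\mathsf T\chi+AW\phi .
\]
On $D$ we have $\chi=\pm\mathsf GW\psi$, so $\chi=\pm A(1\mp\mathsf{GT})^{-1}\mathsf GW\phi$ there. If $A=0$, then $W\psi=0$ and $(H_0-E)\psi=0$, which is impossible. Therefore
\[
e_h-\lambda_\pm=\Theta^\pm(\lambda_\pm),\qquad\Theta^\pm=\sum_{n\geq1}(\pm1)^n\Theta_n .
\]
Subtracting, $\Delta=(\Theta^+-\Theta^-)(\lambda_+)+\Theta^-(\lambda_+)-\Theta^-(\lambda_-)$. By Cauchy's estimates the last difference is $\cO(\ee^{-cN})\Delta$.
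\end{proof}

From now on $E=\lambda_+$, so that $\alpha/N\to\kappa^2$. Laplace's method gives
\begin{equation}\label{eq:j}
U_0(Nr^2)=\ee^{-N\mathsf j(r)+o(N)},\qquad\mathsf j(r)=\int_0^r\bigl(\sqrt{\rho^2+4\kappa^2}-\rho\bigr)\dd\rho .
\end{equation}
The function $\mathsf j$ is strictly increasing and concave, and it tends to $0$ with $\kappa$.

\subsection{Decomposition in angular momenta}
For $m\in\Z$ we write $\nu=m/N$, and likewise $\nu'=m'/N$. Let $I_m(r)\ee^{\ii m\theta}$ be the solution of $(H_0-E)u=0$ with $I_m\sim r^{|m|}$ at $0$. For $m\geq0$ it is given by Kummer's function,
\[
I_m(r)=r^m\ee^{-Nr^2/2}M(\alpha,m+1,Nr^2),\qquad\text{and we put }M_m=M(\alpha,m+1,N).
\]
The function $y=rI_m'/I_m$ solves $ry'+y^2=(m-Nr^2)^2-4N^2Er^2$ with $y(0)=|m|$. Hence
\begin{equation}\label{eq:logder}
0\leq rI_m'/I_m\leq CN(1+|\nu|)\qquad(0<r\leq1).
\end{equation}
With $Y=\partial_\zeta M/M$ and $Z=U_m'/U_m$, the Wronskian of the two Kummer functions reads
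\begin{equation}\label{eq:wr}
S:=M(\alpha,m+1,\zeta)\,U_m(\zeta)\,\frac{\zeta^{m+1}\ee^{-\zeta}}{\Gamma(m+1)}=\frac1{Y-Z}.
\end{equation}

As $K$ solves the free equation in $x$ and the conjugate one in $y$,
\[
K(r\ee^{\ii\theta},r'\ee^{\ii\theta'})=\sum_{m,m'\in\Z}g_{mm'}I_m(r)I_{m'}(r')\ee^{\ii m\theta-\ii m'\theta'} .
\]
Here $g_{mm'}$ is the Taylor coefficient of $x^m\bar y^{m'}$ in \eqref{eq:K}, where $x^m$ means $\bar x^{|m|}$ if $m<0$, and similarly for $\bar y^{m'}$. The matrix $g$ is real and symmetric. Let $P_{mm'}(\ell)$ be the coefficient of $x^mw^{m'}$ in $\ee^{N(\ell x+\ell w-xw)}$. Setting $\bar x=y=0$ we find, for $m,m'\geq0$,
\begin{align}
g_{mm'}&=\tfrac{N^2}\pi\ee^{-NL^2/2}\int_0^\infty t^{\alpha-1}(1+t)^{\frac{m+m'}2-\alpha}\ee^{-NL^2t}P_{mm'}\bigl(L\sqrt{1+t}\bigr)\dd t,\label{eq:g}\\
g_{m0}&=\tfrac{N^2}\pi\ee^{-NL^2/2}\frac{(NL)^m}{m!}U_m(NL^2).\label{eq:g0}
\end{align}
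Define
\begin{gather*}
e_m=\frac{I_m(r)\ee^{\ii m\theta}}{\sqrt{2\pi}\,I_m(1)},\qquad\gamma_{mm'}=2\pi g_{mm'}I_m(1)I_{m'}(1),\\
\tau_m=\langle\mathsf Te_m,e_m\rangle,\qquad\kb_m=\gamma_{m0}/I_0(1).
\end{gather*}
We regard $\gamma$ and $\tau=\operatorname{diag}(\tau_m)$ as operators on $\ell^2(\Z)$. Since $\mathsf T\geq W$, \eqref{eq:logder} gives $0<\tau_m\leq CN$ for all $m$, and $\tau_m\geq\ee^{-o(N)}$ for bounded $\nu$. Since $\mathsf T$ commutes with rotations, we get with $\omega=\langle W\phi,e_0\rangle$
\begin{equation}\label{eq:theta}
\Theta_n=\omega^2\bigl((\gamma\tau)^{n-1}\gamma\bigr)_{00},\qquad
\frac{\Theta_n}{\Theta_1}=\frac{\langle(\tau\gamma)^{n-2}\tau\kb,\kb\rangle}{2\pi g_{00}}\quad(n\geq2).
\end{equation}

In particular $\Theta_1=g_{00}(\int WI_0\phi\dd x)^2$. The power series of $M$ gives $0\leq\partial_\alpha\ln I_0\leq N$ on $D$. Also $\ln U_0(NL^2)$ is convex in $\alpha$ and is $\cO(N)$ for $\alpha\asymp N$, so its $\alpha$-derivative is bounded. Therefore
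\begin{equation}\label{eq:theta1}
\Theta_1(\lambda_+)=|\mathfrak c_h|\bigl(1+\cO(\ee^{-cN})\bigr).
\end{equation}

We need two generating functions. For $0<r\leq1$, put $p=L-x-r^2/w$ and $q=L-w-r^2/x$. Then
\begin{equation}\label{eq:G1}
\sum_{m,m'}\gamma_{mm'}\frac{I_m(r)I_{m'}(r)}{I_m(1)I_{m'}(1)}\Bigl(\frac xr\Bigr)^m\Bigl(\frac wr\Bigr)^{m'}
=2N^2\ee^{N(Lx+Lw-xw-\frac{L^2}2-r^2)}U_0(Npq)
\end{equation}
whenever $|x|+r^2/|w|<L$ and $|w|+r^2/|x|<L$. Indeed, this holds for $|x|=|w|=r$, and the right side is holomorphic on the stated Reinhardt domain, where $\Re p,\Re q>0$. In the same way, taking the coefficient of $x^m$ at $\bar x=0$ gives, for $m\geq0$ and $1/L<|w|<L$,
\begin{equation}\label{eq:G2}
\sum_{m'}\gamma_{mm'}w^{m'}=2N^2\ee^{N(Lw-\frac{L^2}2-1)}M_m\frac{(N(L-w))^m}{m!}U_m\bigl(N(L-w)(L-\tfrac1w)\bigr).
\end{equation}
Finally, integrating first in $\xi$ shows that
\[
\Gamma(\alpha)U_0(pq)=\int_0^\infty\!\!\int_0^\infty\ee^{-p\xi-q\xi'-\xi\xi'}(\xi\xi')^{\alpha-1}\dd\xi\dd\xi' .
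\]
Consequently, for $\Re p,\Re q>0$,
\begin{equation}\label{eq:Upq}
|U_0(Npq)|\leq U_0(N\Re p\Re q)\leq(N\Re p\Re q)^{-1}.
\end{equation}

\section{Distant wells}\label{sec:far}

For $u>0$, let $u^{\mathsf m}$ denote multiplication by $u^m$ in $\ell^2(\Z)$.

\begin{proposition}\label{prop:weights}
If $1/L<u<L$ and $r_u^2=(L-u)(L-1/u)$, then
\[
\|u^{-\mathsf m}\kb\|\leq\exp N\Bigl(-\frac{L^2+1}2+\frac Lu-\mathsf j(r_u)+o(1)\Bigr).
\]
If $u+u'\leq L$, $u+1/u'<L$ and $u'+1/u<L$, then
\[
\|u^{\mathsf m}\gamma\,u'^{\,\mathsf m}\|\leq\exp N\Bigl(-\frac{L^2}2-1+L(u+u')-uu'+o(1)\Bigr).
\]
In particular $\|\gamma\|\leq\ee^{-N(L-2)^2/2+o(N)}$.
\end{proposition}

\begin{proof}
Apply Parseval's identity and \eqref{eq:Upq} to \eqref{eq:G2} with $m=0$ on $|w|=1/u$, and to \eqref{eq:G1} with $r=1$ on $|x|=u$, $|w|=u'$. On this torus $|L-x-\bar w|\geq L-u-u'\geq0$, so by \eqref{eq:sq} the exponential is largest at $(x,w)=(u,u')$.
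\end{proof}

Take $u=\sqrt2$ and $L\geq2.59$. The vector $\gamma\tau\kb$ satisfies $\|\gamma\tau\kb\|\leq\|\gamma u^{\mathsf m}\|\,\|\tau\|\,\|u^{-\mathsf m}\kb\|$. For $n\geq5$ we use this bound at both ends of \eqref{eq:theta}, and the bound on $\|\gamma\|$ for the $n-4$ middle factors. Since $g_{00}=\ee^{-N(L^2/2+\mathsf j(L))+o(N)}$, we obtain
\begin{equation}\label{eq:five}
\sum_{n\geq5}\frac{|\Theta_n|}{\Theta_1}\leq\ee^{N(\varrho(L)+\mathsf j(L)-2\mathsf j(r_u)+o(1))},
\end{equation}
where $\varrho(L)=-2L^2+(4+3\sqrt2)L-5-2\sqrt2$. On $[2.59,\infty)$ the function $\varrho$ decreases, with $\varrho(2.59)<0.11$ and $\varrho(2.7)<0$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $L\geq2\sqrt2$ we may take $u=u'=\sqrt2$ in Proposition~\ref{prop:weights}. This gives
\[
\frac{|\Theta_3|}{\Theta_1}\leq\frac{\|u^{\mathsf m}\gamma u^{\mathsf m}\|\,\|\tau\|^2\|u^{-\mathsf m}\kb\|^2}{2\pi g_{00}}
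\leq\ee^{N(-(L-\sqrt2)(L-2\sqrt2)+\mathsf j(L)-2\mathsf j(r_u)+o(1))}.
\]
We have $r_u^2\geq\frac L2\cdot\frac{3L}4$, so $2r_u>L$, and $2\mathsf j(r_u)\geq\mathsf j(2r_u)>\mathsf j(L)$ by concavity. With \eqref{eq:five}, the odd terms with $n\geq3$ add up to $\cO(\ee^{-cN})\Theta_1$. Now use \eqref{eq:series} and \eqref{eq:theta1}.
\end{proof}

\section{Nearly touching wells}\label{sec:near}

In this section $\kappa$ is fixed, and the constants $c,C,c_1$ do not depend on $L\in(2,3)$. Write $\gamma=\gamma^+-\gamma^-$ for the entrywise positive and negative parts.

\subsection{Almost positivity}
\begin{proposition}\label{prop:pos}
There is $c_1>0$ such that $\gamma^-_{mm'}\leq\ee^{-c_1N(1+|\nu|+|\nu'|)}$ for all $m,m'$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} For $\bar x=\bar y=0$, the kernel \eqref{eq:K} is a positive multiple of $\ee^{NLx}U_0(NL(L-x-y))$, whose Taylor coefficients are positive. Thus $\gamma_{mm'}>0$ if $mm'\leq0$.

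\textbf{Step 2.} Let $m,m'\geq0$ and $\nu+\nu'\leq2+\eta$, with $\eta\leq1$. For $m\geq m'$, $P_{mm'}(\ell)$ is a positive multiple of the Laguerre polynomial $(-1)^{m'}L^{(m-m')}_{m'}(N\ell^2)$. By Gershgorin's theorem for its Jacobi matrix, the zeros of $L^{(m-m')}_{m'}$ are less than $2(m+m')$. So the integrand in \eqref{eq:g} is positive for $t\geq\eta/2$. For $t\leq\eta/2$, all factors other than $t^{\alpha-1}$ are at most $\ee^{CN}$, and so is $I_m(1)I_{m'}(1)$. Hence $\gamma^-_{mm'}\leq\ee^{CN}(\eta/2)^\alpha\leq\ee^{-N}$, once $\eta$ is fixed small enough.

\textbf{Step 3.} For small real $s\neq0$, use \eqref{eq:G1} with $r=1-s^2$ on the torus $|x|=|w|=r\ee^s$. There $\Re p,\Re q\geq s^2/2$, and by \eqref{eq:sq} the exponential is at most $\ee^{Nr^2(\ee^{2s}-1)}$. Cauchy's inequality and \eqref{eq:logder} give
\[
|\gamma_{mm'}|\leq2N^2\exp N\bigl(s(2-\nu-\nu')+Cs^2(1+|\nu|+|\nu'|)\bigr).
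\]
In the remaining cases $mm'>0$ and $|\nu+\nu'-2|\geq\eta$, so $|\nu+\nu'-2|\geq\frac\eta4(1+|\nu|+|\nu'|)$. A fixed small $|s|$, with the appropriate sign, gives the claim.
\end{proof}

\subsection{A long path}
By Laplace's method, $-Z(N\rho)$ converges to the positive root $t(\nu,\rho)$ of $\rho t^2+(\rho-\nu)t=\kappa^2$, locally uniformly in $\nu\geq0$ and $\rho>0$. Together with \eqref{eq:logder}, this shows that $S$ in \eqref{eq:wr} lies between two positive constants at $\zeta=N$, for $\nu\in[0,2]$.

\begin{proposition}\label{prop:step}
Let $\delta\neq0$ be small, $0<L-2\leq\delta^2$ and $\nu\in[0,2]$. Then there is $m'$ with
\[
|\nu'-(2-\nu+\delta)|\leq\delta^2,\qquad\gamma_{mm'}\geq\ee^{-C\delta^2N}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:G2} and \eqref{eq:wr}, for small $s$ we have $\sum_{m'}\gamma_{mm'}\ee^{sm'}=\ee^{N\Lambda(s)+o(N)}$, uniformly in $\nu$, where
\[
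\Lambda(s)=-\frac{L^2}2+L\ee^s+\nu\ln(L-\ee^s)-\int_1^{(L-\ee^s)(L-\ee^{-s})}t(\nu,\rho)\dd\rho .
\]
This function is smooth in $(s,L,\nu)$. At $L=2$ it equals
\[
(2-\nu)s+s^2\sqrt{(\nu-1)^2+4\kappa^2}+\cO(s^3).
\]
By Proposition~\ref{prop:pos}, the same asymptotics holds with $\gamma^+$ in place of $\gamma$. Choose $s=\cO(\delta)$ with $\Lambda'(s)=2-\nu+\delta$. By the exponential Chebyshev inequality, the indices with $|\nu'-\Lambda'(s)|\leq\delta^2$ carry a fraction $1-o(1)$ of $\sum_{m'}\gamma^+_{mm'}\ee^{sm'}$. There are $\cO(N)$ of them, so one satisfies $\gamma_{mm'}\geq\ee^{N(\Lambda(s)-s\nu')-o(N)}$. Finally $\Lambda(s)-s\nu'=\cO(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix a small $\delta>0$ and let $L-2\leq\delta^2$. Starting from $m_0=0$, apply Proposition~\ref{prop:step} alternately with $-\delta$ and $+\delta$. Every two steps increase $m_{2j}/N$ by $2\delta$, up to an error $2\delta^2$. Stop at the first $j$ with $m_{2j}/N\geq2-4\delta$. Then $j\leq2/\delta$, all $m_i/N$ lie in $[0,2]$, and $|m_{2j}-m_1|\leq4\delta N$.

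By \eqref{eq:g0} and \eqref{eq:wr}, $\gamma_{m0}$ is comparable to $L^mU_m(NL^2)/U_m(N)$ times a factor independent of $m$. As $U_{m+1}/U_m=1-Z\in[1,C]$, we get $\gamma_{m_{2j},0}\geq\ee^{-C\delta N}\gamma_{m_1,0}$. The path $0,m_1,\dots,m_{2j},0$ has an odd number of steps, and $\tau_{m_i}\geq\ee^{-o(N)}$. Therefore
\[
\sum_{n\ \mathrm{odd}}\bigl((\gamma^+\tau)^{n-1}\gamma^+\bigr)_{00}\geq\ee^{-C\delta N}.
\]
We have $\|\gamma^-\|\leq C\ee^{-c_1N}$, and $\|\gamma^+\|\,\|\tau\|\to0$. So replacing $\gamma^+$ by $\gamma$ changes this sum by $\cO(\ee^{-c_1N})$. For small $\delta$, \eqref{eq:series} and \eqref{eq:theta} give $\omega^2\ee^{-C\delta N}\leq\Delta\leq\omega^2$.

It remains to compute $\omega^2=\Theta_1/\gamma_{00}$. By \eqref{eq:j} and \eqref{eq:wr}, $I_0(1)=\ee^{(\tilde d(1)+o(1))/h}$ and $g_{00}=\ee^{-(\tilde d(L)+o(1))/h}$. So \eqref{eq:hop} and \eqref{eq:theta1} yield $h\ln\omega^2\to-2d(1)$.
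\end{proof}

\section{Strong fields and the third term}\label{sec:strong}

Here $2.59\leq L<2\sqrt2$. We denote by $\varepsilon$ a positive quantity, changing from line to line, that tends to $0$ with $\kappa$. It may depend on $L$ and on choices made before $\kappa$, but not otherwise on $W$. A function is \emph{$\epsilon$-slow} if it equals $\ee^{N\psi}$ with $\psi$ holomorphic and $|\psi|\leq\epsilon$.

\subsection{The phase and the contour}
Let $L_0=3\sqrt3/2$ and
\begin{gather*}
\hat z=\frac{\ell^2}{\ell^2-z^2},\qquad f_\ell(z)=2z-z^2+\hat z,\\
\mathcal Q=\{z:\ |\Im z|<\Re z-1,\ \ 2|\Im z|<6-\Re z\}.
\end{gather*}
At a root $\nu$ of $\nu^3=\ell^2(\nu-1)$, direct computation gives $\hat\nu=\nu$ and
\begin{equation}\label{eq:crit}
f_\ell=3\nu-\nu^2,\quad f_\ell'=0,\quad f_\ell''=\frac2\nu(2\nu-1)(2\nu-3),\quad\frac{\partial f_\ell}{\partial(\ell^2)}=-\frac{\nu^4}{\ell^4}.
\end{equation}
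For $\ell\in[L_0,2\sqrt2]$, let $\nu_\ell$ be the root in $[\frac32,2]$. For $\ell$ slightly below $L_0$, let it be the root near $\frac32$ with $\Im\nu_\ell>0$. By \eqref{eq:crit}, $F(\ell)=\Re f_\ell(\nu_\ell)$ is strictly decreasing, with $F(L_0)=\frac94$, $F(2.7)=2.16$ and $F(2\sqrt2)=2$.

Let $\mathcal V_\ell$ be the contour $z=\Re\nu_\ell-\Im\nu_\ell+|s|+\ii s$, $s\in\R$. It passes through $\nu_\ell$ and $\bar\nu_\ell$.

\begin{proposition}\label{prop:contour}
There are $L_1\in[2.59,L_0)$, $c>0$ and a compact set $\mathcal K_0\subset\mathcal Q$ such that, for $\ell\in[L_1,2\sqrt2]$, the contour $\mathcal V_\ell$ consists of three parts on which, respectively,
\begin{enumerate}[\rm(I)]
\item $z,\hat z\in\mathcal K_0$ and $\Re f_\ell(z)\leq F(\ell)$, with equality only at $\nu_\ell,\bar\nu_\ell$;
\item $z\in\mathcal K_0$ and $\Re(2z-z^2)+|\hat z|\leq F(\ell)-c$;
\item $|s|\geq1$ and $2|z|-\Re z^2+|\hat z|\leq F(\ell)-c|s|$.
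\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry we take $s\geq0$.

\textbf{Step 1: $\ell\geq L_0$.} Write $\nu=\nu_\ell$, $\mu=\frac1{2(\nu-1)}\in[\frac12,1]$ and $s=\nu\mu\sigma$. Then
\[
\Re(2z-z^2)=F(\ell)-\nu(1+\sigma),\qquad\hat z=\frac\nu{1-\sigma-\ii\sigma(1+\mu\sigma)} .
\]
For $s\leq1$ we have $z\in\mathcal Q$. Put $\sigma_1=\frac2{5(1+\mu)}\in[\frac15,\frac4{15}]$, so that $\mu\sigma_1\leq\frac15$.

Part (I) is $\sigma\leq\sigma_1$. There, for $\sigma>0$,
\[
\frac{\Re\hat z}\nu\leq\frac{1-\sigma}{1-2\sigma+2\sigma^2}<1+\sigma .
\]
As $\hat z-1=z^2/(\ell^2-z^2)$,
\[
0\leq\arg(\hat z-1)\leq\frac{2\mu\sigma}{1+\mu\sigma}+\frac{\sigma(1+\mu\sigma)}{1-\sigma}\leq\frac13+\frac{24}{55}<\frac\pi4 .
\]
Also $\Re\hat z+2\Im\hat z\leq\frac{30}{11}(1+\frac{48}{55})<6$. Hence $\hat z\in\mathcal Q$.

Part (II) is $\sigma\geq\sigma_1$, $s\leq1$. The inequality $|\hat z|<\nu(1+\sigma)$ is equivalent to $(1+\sigma)^2(1+\mu\sigma)^2+\sigma^2>2$. The left side exceeds $\frac{49}{25}+\frac1{25}$.

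Part (III) is $s\geq1$. There $|\hat z|\leq\ell^2/(2\nu s+2s^2)\leq\frac9{10}\nu$, since $\ell^2/\nu\leq\frac92$. Moreover $2|z|-\Re z^2\leq2\nu-\nu^2-(3-2\sqrt2)s$. Compactness now gives $c$ and $\mathcal K_0$.

\textbf{Step 2: $\ell<L_0$.} Outside a small disc around $\frac32$, the estimates for $L_0$ persist by continuity. We have $f_\ell'''(z)=3\ell\bigl((\ell-z)^{-4}-(\ell+z)^{-4}\bigr)>0$ at $z=\frac32$. So in a small enough disc, and for $\ell$ close to $L_0$,
\[
f_\ell'(z)=g(z)(z-\nu_\ell)(z-\bar\nu_\ell),\qquad g\neq0,\quad|\arg g|<\pi/4 .
\]
Along the upper ray, written as $z=\nu_\ell+\xi\ee^{\ii\pi/4}$, we have $\partial_\xi f_\ell=\ii\xi g(z)(z-\bar\nu_\ell)$ and $\arg(z-\bar\nu_\ell)\in(\frac\pi4,\frac{3\pi}4]$. Thus $\partial_\xi\Re f_\ell$ has the sign of $-\xi$.
\end{proof}

Shrink the closed kite $\overline{\mathcal Q}$ towards the point $3$ to get a kite $\mathcal K\subset\mathcal Q$. We shrink it so little that its interior contains $\mathcal K_0$, and its real vertices satisfy $\nu_1\leq1.05$ and $\nu_2\geq5.9$. Fix an open kite $\mathcal U$ with $\mathcal K\subset\mathcal U\Subset\mathcal Q$. Write $\|\cdot\|_\infty$ for the supremum over $\mathcal U$, and put $\mathcal I=\Z\cap[N\nu_1,N\nu_2]$.

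\subsection{Complex angular momenta}
For $m\in\mathcal I$ put $\beta_m=U_m(NL^2)M_m^2\tau_m$.

\begin{proposition}\label{prop:amp}
For small $\kappa$ we have $\beta_m=\beta(m/N)$, where
\[
\beta(\nu)=\int_0^1W(\sqrt\rho)\,B_\rho(\nu)\dd\rho,\qquad B_\rho=\ee^{N\psi_\rho}.
\]
The functions $\psi_\rho$ are holomorphic on $\mathcal U$, real for real $\nu$, and
\[
\Re\psi_\rho\leq\varepsilon-c(1-\rho),\qquad|\psi_\rho|\leq\varepsilon+C(1-\rho)\ \text{ if }\rho\geq\tfrac12 .
\]
If the profile is of finite order, then $\beta$ is $\varepsilon$-slow on $\mathcal U$.
\end{proposition}

\begin{proof}
Now $m=N\nu$ is complex. Choose $\delta\in(0,1)$ such that $\Re\nu\geq1+2\delta$ and $|\arg(\nu-\rho_1)|\leq\pi/4$ on $\mathcal U$, where $\rho_1=1+\delta$. We use the variable $\rho=r^2=\zeta/N$.

\textbf{Step 1: The regular solutions.} Write the regular solution of the radial equation for $H_1-E$ as $r^m\ee^{-N\rho/2}\tilde M(\rho)$, with $\tilde M(0)=1$. It is given by a Volterra equation and is holomorphic in $\nu$. The function $\tilde Y=\partial_\rho\tilde M/(N\tilde M)$ solves
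\begin{equation}\label{eq:ric}
\frac\rho N\partial_\rho\tilde Y+\rho\tilde Y^2+\Bigl(\nu+\frac1N-\rho\Bigr)\tilde Y=\frac\alpha N-W,
\end{equation}
and $Y$ solves the same equation with $W=0$. The right side has modulus at most $2\kappa^2$. Let $y_0=4\kappa^2/\delta$. Then $|\tilde Y(0)|<y_0$, and at a point of $(0,\rho_1]$ where $|\tilde Y|=y_0$,
\[
\frac\rho{2N}\partial_\rho|\tilde Y|^2\leq-\delta y_0^2+2y_0^3+2\kappa^2y_0<0 .
\]
So $|\tilde Y|\leq y_0$ on $[0,\rho_1]$, and likewise $|Y|\leq y_0$. In particular $M_m=\exp(N\int_0^1Y\dd\rho)$ is $\varepsilon$-slow.

\textbf{Step 2: $S$ is bounded at $\rho=1$.} In the integral for $U_m(N\rho_1)$, let $\sigma=\rho_1(1+t)$ run along the segment from $\rho_1$ to $\nu$, and then along the ray $[1,\infty)\nu$. On this path $|t^{\alpha-1}(1+t)^{-\alpha}|\leq1$. Moreover $\Re(\nu\ln\sigma-\sigma)$ is largest at $\sigma=\nu$, because $\Re((\nu-\rho_1)^2/\sigma)\geq0$ on the segment. Hence
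\[
|U_m(N\rho_1)|\leq C\exp\bigl(N\Re(\nu\ln(\nu/\rho_1)-\nu+\rho_1)\bigr),
\]
and Stirling's formula gives $|S|\leq\ee^{\varepsilon N}$ at $\rho=\rho_1$. By \eqref{eq:wr},
\[
N^{-1}\partial_\rho S=\bigl(2Y+(\nu+1/N)/\rho-1\bigr)S-1 .
\]
The coefficient of $S$ has real part at least $\delta/4$ on $[1,\rho_1]$. Integrating backwards gives $|S|\leq C$ at $\rho=1$, for small $\kappa$.

\textbf{Step 3: The formula.} For $m\in\mathcal I$, the function $e_m+(H_1-E)^{-1}We_m$ is a regular solution for $H_1-E$. Outside $D$ it differs from $e_m$ by a multiple of the decaying solution $r^m\ee^{-N\rho/2}U_m(N\rho)\ee^{\ii m\theta}$. Matching at $r=1$, its value there is that of $e_m$ times
\[
A=\frac{Y-Z}{\tilde Y-Z}=\frac1{1+S(\tilde Y-Y)}=1+\cO(\kappa^2).
\]
Therefore
\begin{equation}\label{eq:tau}
\tau_m=\frac A2\int_0^1W(\sqrt\rho)\exp\Bigl(-N\int_\rho^1\bigl(\tfrac\nu\sigma-1+Y+\tilde Y\bigr)\dd\sigma\Bigr)\dd\rho .
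\end{equation}
The inner integrand has real part at least $\delta$. Next, $U_m(NL^2)$ is $\varepsilon$-slow by Proposition~\ref{prop:end}, applied to $\varphi(t)=L^2t-(\nu-\alpha/N)\ln(1+t)$. Here we use $\Re\nu<6<L^2$, which also makes the range $t\geq t_1$ negligible. This proves the first assertions.

\textbf{Step 4: Finite order.} Let $Y_0(\rho)$ be the small root of $\rho Y_0^2+(\nu-\rho)Y_0=\alpha/N-W$. It is Lipschitz on $[\frac12,1]$. By \eqref{eq:ric}, the difference $X=\tilde Y-Y_0$ satisfies
\[
\tfrac\rho N\partial_\rho X+\bigl(\nu-\rho+\rho(\tilde Y+Y_0)\bigr)X=\cO(1/N),
\]
so $X=\cO(1/N)$ on $[\frac34,1]$. The same argument applies to $Y$. Substituting $\rho=1-x/N$ in \eqref{eq:tau}, dominated convergence gives, uniformly on $\mathcal U$,
\[
\tau_m\sim\tfrac12Aw_0\,k!\,\bigl(N\sqrt{(\nu-1)^2+4\kappa^2}\bigr)^{-k-1}.
\]
Hence $\tau_m$ is $\varepsilon$-slow.
\end{proof}

For $j=1,2$ and any $\beta$ holomorphic on $\mathcal U$, define
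\[
X_j(z)=\sum_{m\in\mathcal I}\beta\bigl(\tfrac mN\bigr)\Bigl(\frac{(Nz)^m}{m!}\Bigr)^j,\qquad
\tilde X_j(z)=N\int_{\nu_1}^{\nu_2}\beta(\nu)\Bigl(\frac{(Nz)^{N\nu}}{\Gamma(N\nu+1)}\Bigr)^j\dd\nu .
\]
Trivially $|X_j(z)|\leq\|\beta\|_\infty\ee^{jN|z|}$ for all $z$.

\begin{proposition}\label{prop:sum}
Locally uniformly for $z$ in the interior of $\mathcal K$,
\[
|\tilde X_j|\leq CN\|\beta\|_\infty\ee^{jN\Re z},\qquad|X_j-\tilde X_j|\leq C\|\beta\|_\infty\ee^{N(j\Re z-c)} .
\]
If $\beta$ is $\epsilon$-slow with $\epsilon$ small, then $\ee^{-jNz}\tilde X_j$ is $C\epsilon$-slow.
\end{proposition}

\begin{proof}
By Stirling's formula the phase is $j\varphi_z(\nu)$, where $\varphi_z(\nu)=\nu\ln(z/\nu)+\nu$. We have $\varphi_z(z)=z$, $\varphi_z'(z)=0$ and $\varphi_z''=-1/\nu$. Let $\mathcal C_z$ be the broken line from $\nu_1$ through $z$ to $\nu_2$. On each segment, with direction $\xi$, we have $\Re(\xi^2/\nu)>0$. Indeed, let $\Im z\geq0$. Then $0\leq\arg\nu\leq\arctan\frac58$, while $\arg\xi\in[0,\frac\pi4]$ on the first segment and $\arg\xi\in[-\arctan\frac12,0]$ on the second, with strict inequality at $\frac\pi4$. It remains to note that $2\arctan\frac12+\arctan\frac58<\frac\pi2$.

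So $\mathcal C_z$ joins the two valleys, and $\Re\varphi_z$ has a strict maximum at $z$ along it. This gives the bound on $\tilde X_j$. With Proposition~\ref{prop:saddle} it also gives the last assertion.

Move $N\nu_1$ and $N\nu_2$ by at most $1$ to the half-integers that enclose $\mathcal I$. The resulting change in $\tilde X_j$ is within the stated error. By the residue theorem, the sum minus the integral equals the sum of two integrals of the same integrand, multiplied by $(\ee^{\mp2\pi\ii N\nu}-1)^{-1}$, along paths in $\pm\Im\nu\geq0$. We choose the paths $\mathcal C_{z_*}$ and $\mathcal C_{\bar z_*}$, where $|z_*|=|z|$ and $\arg z_*$ is slightly larger than $|\arg z|$. On them the extra factor is $\cO(\ee^{-2\pi N|\Im\nu|})$, and
\[
\Re\varphi_z(\nu)\leq\Re z_*+2|\Im\nu|\arg z_*+\cO(1/N).
\]
Since $2j\arg z_*<2\pi$ and $\Re z_*<\Re z$, the estimate follows.
\end{proof}

\subsection{An integral for the splitting}
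For two amplitudes $\beta,\beta'$ holomorphic on $\mathcal U$, put
\[
J_\ell[\beta,\beta']=\ee^{-N\ell^2}\sum_{m,m'\in\mathcal I}\beta\bigl(\tfrac mN\bigr)\beta'\bigl(\tfrac{m'}N\bigr)\frac{(N\ell)^{m+m'}}{m!\,m'!}P_{mm'}(\ell).
\]

\begin{proposition}\label{prop:main}
Let $L_1<L<2\sqrt2$, let $\beta$ be as in Proposition~\ref{prop:amp}, and write $\ell=L\sqrt{1+t}$. There is $c>0$ such that, for small $\kappa$,
\begin{equation}\label{eq:main}
\sum_{n\ \mathrm{odd}}\frac{\Theta_n}{\Theta_1}=\frac{4N^4\ee^{-2N}}{U_0(NL^2)}\Bigl(\int_0^\infty\frac{t^{\alpha-1}}{(1+t)^\alpha}J_\ell[\beta,\beta]\dd t+\cO\bigl(\ee^{N(F(L)-c)}\bigr)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:g} and \eqref{eq:g0}, the integral term is exactly the part of $\Theta_3/\Theta_1$ with $m,m'\in\mathcal I$. As $U_0(NL^2)\leq1$, it suffices to show that everything else is $\cO(\ee^{N(F(L)-2-c)})$.

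This is clear for $n=1$, since $F(L)>2$. For $n\geq5$ use \eqref{eq:five}, $\mathsf j(L)\leq\varepsilon$ and $\varrho(L)<F(L)-2$. The last inequality holds because $F-2\geq0.16$ for $L\leq2.7$, and $\varrho<0$ for $L\geq2.7$.

Finally,
\[
\|1_{\Z\setminus\mathcal I}\kb\|\leq2^{N\nu_1}\|2^{-\mathsf m}\kb\|+2^{-N\nu_2}\|2^{\mathsf m}\kb\|
\leq\exp N\Bigl(-\frac{L^2+1}2+\frac L2+1.05\ln2+o(1)\Bigr).
\]
Combine this with the bounds on $\|\gamma u^{\mathsf m}\|$ and $\|u^{-\mathsf m}\kb\|$ for $u=\sqrt2$. The omitted part of $\Theta_3/\Theta_1$ is at most
\[
\exp N\bigl(-L^2+\tfrac32(1+\sqrt2)L-2-\sqrt2+1.05\ln2+\varepsilon\bigr).
\]
Apart from $\varepsilon$, this exponent is negative for $L\geq2.59$.
\end{proof}

We have $P_{mm'}(\ell)=\frac{N^m}{m!}\frac1{2\pi\ii}\oint(\ell-w)^m\ee^{N\ell w}w^{-m'-1}\dd w$. Put $w=(\ell^2-z^2)/\ell$, so that $\ell/w=\hat z$. The circle can be deformed into the image of $\mathcal V_\ell$, which passes to the right of $0$ and along which $\Re w\to-\infty$ linearly in $|s|$. Thus
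\begin{equation}\label{eq:J}
J_\ell[\beta,\beta']=\frac1{2\pi\ii}\int_{\mathcal V_\ell}\ee^{-Nz^2}X_2(z)X_1(\hat z)\frac{2z\dd z}{\ell^2-z^2},
\end{equation}
where $X_2$ is built from $\beta$ and $X_1$ from $\beta'$. Propositions~\ref{prop:contour} and~\ref{prop:sum} give
\begin{equation}\label{eq:Jup}
|J_\ell[\beta,\beta']|\leq CN^2\|\beta\|_\infty\|\beta'\|_\infty\times
\begin{cases}\ee^{NF(\ell)},&L_1\leq\ell\leq2\sqrt2,\\ \ee^{N(2-(\ell-\sqrt2)(\ell-2\sqrt2))},&\ell\geq2\sqrt2 .\end{cases}
\end{equation}
For the second line we used instead $|P_{mm'}|\leq2^{-(m+m')/2}\ee^{N(2\sqrt2\ell-2)}$, which follows from \eqref{eq:sq} on $|x|=|w|=\sqrt2$.

Fix a small $t_1>0$. By \eqref{eq:Jup}, the range $t\geq t_1$ can be absorbed in the error of \eqref{eq:main}, for small $\kappa$. For $t\leq t_1$ we may use the fixed contour $\mathcal V_L$ in \eqref{eq:J}. Let $\mathcal C$ consist of short arcs of $\mathcal V_L$ around $\nu_L$ and $\bar\nu_L$, chosen before $t_1$. The strict inequalities in Proposition~\ref{prop:contour} persist for small $t$, and so
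\begin{multline}\label{eq:Jloc}
J_\ell[\beta,\beta']=\frac1{2\pi\ii}\int_{\mathcal C}\ee^{-Nz^2}\tilde X_2(z)\tilde X_1(\hat z)\frac{2z\dd z}{\ell^2-z^2}\\
+\cO\bigl(\|\beta\|_\infty\|\beta'\|_\infty\ee^{N(F(L)-c)}\bigr),
\end{multline}
with $c$ independent of $t_1$.

\subsection{A real saddle: proof of Theorem~\ref{thm:B}}
Let $L_0<L<2\sqrt2$. We write
\[
J_\ell[\beta,\beta]=\iint W(\sqrt\rho)W(\sqrt{\rho'})J_\ell[B_\rho,B_{\rho'}]\dd\rho\dd\rho' .
\]
Suppose that $t,1-\rho,1-\rho'\leq\delta\leq t_1$. By Propositions~\ref{prop:amp} and~\ref{prop:sum}, the integrand in \eqref{eq:Jloc} for $[B_\rho,B_{\rho'}]$ is $\ee^{N(f_L+\psi)}$, where $|\psi|\leq C\delta+\varepsilon$ near $\nu_L$ and $\psi$ is real on the real axis. Since $f_L''(\nu_L)>0$, the two halves of $\mathcal C$ lie in opposite valleys, and the perturbed critical point is real. The leading term given by Proposition~\ref{prop:saddle} is therefore positive. If $t_1$ and $\kappa$ are small, the real number $J_\ell[B_\rho,B_{\rho'}]$ thus satisfies
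\begin{equation}\label{eq:Jlow}
J_\ell[B_\rho,B_{\rho'}]\geq\ee^{N(F(L)-C\delta-\varepsilon)} .
\end{equation}

In particular the integrand is nonnegative on the region $t,1-\rho,1-\rho'\leq t_1$. By \eqref{eq:Jup} and Proposition~\ref{prop:amp}, the complement of this region contributes $\cO(\ee^{N(F(L)-c+\varepsilon)})$, with $c=c(t_1)>0$. Now take $\delta$ much smaller than $c$ and $\eta$, and then $\kappa$ small. We have $\int_{1-\delta}^1W(\sqrt\rho)\dd\rho>0$ and $\int_0^\delta t^{\alpha-1}(1+t)^{-\alpha}\dd t\geq\ee^{-\varepsilon N}$. So by \eqref{eq:Jlow} and \eqref{eq:Jup}, the bracket in \eqref{eq:main} lies between $\ee^{N(F(L)-C\delta-\varepsilon)}$ and $\ee^{N(F(L)+\varepsilon)}$.

Finally $U_0(NL^2)\geq\ee^{-\varepsilon N}$ and $F(L)-2=(\nu_L-1)(2-\nu_L)$. The theorem follows from \eqref{eq:series} and \eqref{eq:theta1}, since $N=ba^2/2h$ in the original units.\qed

\subsection{Two complex saddles: proof of Theorem~\ref{thm:D}}
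Let $L_1<L<L_0$.

\textbf{Step 1: Profiles of finite order.} Here $\beta$ is $\varepsilon$-slow. For $\beta'=\beta$, the two arcs in \eqref{eq:Jloc} give complex conjugate contributions. Let $J_+(t)$ be that of the arc through $\nu_L$. It is holomorphic for $|t|<3t_1$. By Propositions~\ref{prop:sum} and~\ref{prop:saddle},
\[
(1+t)^{-\alpha}J_+(t)=\ee^{N(\Phi(t)+\psi(t))},\qquad\Phi(t)=f_\ell(\nu_\ell),\quad|\psi|\leq\varepsilon .
\]
By \eqref{eq:crit}, $\Re\Phi'(0)<0$. So, for small $t_1$ and $\kappa$, Proposition~\ref{prop:end} applies to $\varphi=(\Phi+\psi)(0)-\Phi-\psi$. It gives
\[
\int_0^{t_1}t^{\alpha-1}(1+t)^{-\alpha}J_+(t)\dd t=\ee^{N(\Phi(0)+\psi_h)},\qquad|\psi_h|\leq\varepsilon .
\]
The number $\psi_h$ is continuous in $h$, because $\alpha$, $\beta$ and $\tilde X_j$ are. By \eqref{eq:series} and \eqref{eq:main}, $\Delta(h)$ is a positive multiple of
\[
\cos\bigl(N\Im(\Phi(0)+\psi_h)\bigr)+o(1).
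\]
Now $\Im\Phi(0)=(3-2\Re\nu_L)\Im\nu_L\neq0$. Indeed, the third root of the cubic is $-2\Re\nu_L$, and $-3$ is a root only when $L=L_0$. For small $\kappa$, the argument of the cosine is thus continuous and unbounded as $h\searrow0$.

Hence there is $\kappa_0>0$, depending only on $L$, such that $\Delta$ changes sign infinitely many times for every profile of finite order with $\kappa<\kappa_0$.

\textbf{Step 2: Smooth profiles.} Let $\mathscr U_j$ be the set of admissible profiles with $\kappa<\kappa_0$ for which $\Delta(h')<0<\Delta(h'')$ for some $h',h''<1/j$. It is open, because $\lambda_\pm$ are Lipschitz functions of $v_0$ for the uniform norm.

To see that it is dense, take such an admissible $v_0$, an integer $k\geq2$, and a smooth cut-off $0\leq\chi\leq1$ that vanishes near $r=0$ and equals $1$ near $r=1$. For small $\epsilon>0$, the profile $v_0-\epsilon\chi(r)(1-r^2)_+^k$ is of finite order and has the same $\kappa$. Step 1 provides $h'$ and $h''$ for it. Cutting off the added term smoothly, very near $r=1$, gives an admissible profile that is as close to it as we wish in $C^{k-1}$. This profile lies in $\mathscr U_j$. As $k$ and $\epsilon$ are arbitrary, $\mathscr U_j$ is dense.

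By Baire's theorem, $\bigcap_j\mathscr U_j$ is a dense $G_\delta$ set. Since $\Delta$ is continuous in $h$, the sign changes are exact crossings.\qed

\appendix
\section{Two forms of Laplace's method}

The first statement is the saddle point method with a holomorphic perturbation of the phase. It follows from the holomorphic Morse lemma with parameters; see \cite[Sec.~2]{Sj}.

\begin{proposition}\label{prop:saddle}
Let $\Phi$ be holomorphic near an arc $\mathcal C$ that passes through a non-degenerate critical point $z_0$ from one valley to the other. Assume that $\Re\Phi<\Re\Phi(z_0)$ on $\mathcal C\setminus\{z_0\}$. Let $\psi$ be holomorphic on a fixed neighborhood of $\mathcal C$, with $|\psi|\leq\epsilon$ and $\epsilon$ small. Then $\Psi=\Phi+\psi$ has a unique critical point $z_\psi$ near $z_0$, $z_\psi=z_0+\cO(\epsilon)$, and uniformly in $\psi$,
\[
\int_{\mathcal C}\ee^{N\Psi}\dd z=\Bigl(\frac{2\pi}{-N\Psi''(z_\psi)}\Bigr)^{1/2}\ee^{N\Psi(z_\psi)}\bigl(1+\cO(N^{-1})\bigr).
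\]
The square root is the one that points into the outgoing valley.
\end{proposition}

In particular the integral equals $\ee^{N(\Phi(z_0)+\psi_*)}$ with $|\psi_*|\leq C\epsilon$ for large $N$. We use a fixed branch of the logarithm for the prefactor. Then $\psi_*$ inherits continuous or holomorphic dependence on parameters.

\begin{proposition}\label{prop:end}
Let $t_1\leq\frac12$, and let $\varphi$ be holomorphic for $|t|<2t_1$, with $\varphi(0)=0$, $\Re\varphi'\geq c$ and $|\varphi'|\leq C$. If $\alpha/N\to\kappa^2$ and $\kappa$ is small in terms of $t_1,c,C$, then for large $N$
\[
\int_0^{t_1}t^{\alpha-1}\ee^{-N\varphi(t)}\dd t=\ee^{N\psi_*},\qquad\psi_*=\cO\bigl(\kappa^2\ln(1/\kappa)\bigr),
\]
with the same dependence on parameters.
\end{proposition}

\begin{proof}
Write the local inverse of $\varphi$ as $t(\sigma)=\sigma\ee^{\chi(\sigma)}$, and fix a small $\sigma_1>0$. Deform the path into the curve $t([0,\sigma_1])$, followed by the segments from $t(\sigma_1)$ to $\sigma_1$ and from $\sigma_1$ to $t_1$. On the segments $\Re\varphi\geq c'>0$, so they contribute $\cO(\ee^{-c'N})$. On the curve, put $\sigma=\alpha s/N$. Its contribution is
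\[
\Bigl(\frac\alpha N\Bigr)^\alpha\ee^{\alpha\chi(0)}\int_0^{N\sigma_1/\alpha}\ee^{\alpha(\ln s-s+\chi(\sigma)-\chi(0))}\bigl(1+\sigma\chi'(\sigma)\bigr)\frac{\mathrm ds}s .
\]
Since $\chi(\sigma)-\chi(0)=\cO(\kappa^2|s|)$, the range outside $[\frac12,2]$ is negligible. On $[\frac12,2]$ apply Proposition~\ref{prop:saddle}, with large parameter $\alpha$ and phase $\ln s-s$. The result has the asserted form, and for small $\kappa$ it dominates $\ee^{-c'N}$.
\end{proof}

\end{document}
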